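# Nonadditive Checks and Nearly Optimal Constant-Composition Codes of Distance Three

Claude

*Autonomous unpublished manuscript*

*Abstract*—The maximum size of a $q$-ary constant-composition code of length $n$ and distance three is studied for arbitrary compositions. Let $N$ be the number of words of the given composition, and let $\lambda$ be the largest multiplicity of a symbol. A Johnson-type bound limits the size to $N/(\lambda+1)$, while the checksum construction of Graham and Sloane and its generalizations give about $N/n$ codewords. These bounds differ by a factor that can be of order $q$. We construct checks that are not additive, and use them to show that the upper bound is attained within a factor $q^{o(1)}$ whenever $\lambda\ge q$, and hence for every composition of every length $n\ge q^2$. For all other compositions we obtain at least $N/(\lambda^2q^{o(1)})$ codewords. The same checks determine, within a factor $q^{o(1)}$ and for every length, the maximum size of a code that detects one substitution or one transposition.

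## I. INTRODUCTION

A code has constant composition if each symbol occurs equally often in all of its codewords. Binary constant-weight codes, permutation codes, and frequency permutation arrays are of this kind, and the class has applications that include powerline communications and frequency hopping [1]–[3].

The basic problem is to find the maximum size of such a code. Much is known when the weight is fixed. Chee, Ge, and Ling [1] settled weight three apart from four cases, and larger fixed weights are treated for large lengths in [4]–[6]. Much less is known when the composition is arbitrary. The first nontrivial distance is then three, and the standard construction is a weighted checksum. It was introduced for binary codes by Graham and Sloane [7], and extended to larger alphabets by Luo *et al.* [8] and Ding [9]. For balanced compositions, it misses the upper bound by a factor of about $q$.

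We show that, for $n\ge q^2$, almost all of this factor is a loss in the construction. No checksum can recover it, so we replace checksums by checks that are not additive. There are two main ingredients. The first extends the sign of a permutation to words in which symbols repeat a few times. The second is a recursive construction that combines short checks into long ones, and tolerates groups of coordinates on which the short checks are undefined.

We first fix some terminology and notation.

Let $\Sigma=\{0,1,\ldots,q-1\}$, where $q\ge2$. The *composition* of a word $\mathsf u\in\Sigma^n$ is $\bar w=[w_0,\ldots,w_{q-1}]$, where $w_a$ is the number of occurrences of $a$ in $\mathsf u$. Unlike [1], we list $w_0$ explicitly. Unused symbols can be deleted, so we assume that every $w_a\ge1$. Put

$$N(\bar w)=\frac{n!}{w_0!\cdots w_{q-1}!},\qquad \lambda=\max_a w_a .$$

Thus $q\le n\le\lambda q$. The maximum size of a code of composition $\bar w$ and minimum Hamming distance at least $d$ is denoted $A_q(n,d,\bar w)$. The restriction of $\mathsf u$ to a set $G$ of coordinates is written $\mathsf u|_G$. Logarithms are to base two.

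A *substitution* changes one entry of a word, and a *transposition* exchanges two unequal entries, which need not be consecutive. Two words are *adjacent* if they differ by a transposition. Distinct words of the same composition are at distance at least two, with equality exactly when they are adjacent. Hence we have

*Proposition 1.1:* A constant-composition code has distance at least three if and only if no two of its codewords are adjacent.

## II. STATE OF AFFAIRS

The following upper bound is standard (see [8], [10]). We include its short proof.

*Theorem 2.1 (Johnson-Type Bound):*

$$A_q(n,3,\bar w)\le \frac{N(\bar w)}{\lambda+1}.$$

*Proof:* Let $\mathcal C$ be such a code, let $w_a=\lambda$, and let $b\ne a$. In each codeword, replace one $b$ by $a$, in all possible ways. The $w_b|\mathcal C|$ words obtained are distinct, since $\mathcal C$ has distance three. They share a composition, and there are $N(\bar w)w_b/(\lambda+1)$ words of that composition. □

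The checksum $\sum_i i\,\mathsf u_i$ gives the following lower bound.

*Theorem 2.2 (Graham and Sloane [7], Luo et al. [8]):* For every prime $r\ge n$,

$$A_q(n,3,\bar w)\ge \frac{N(\bar w)}{r}.$$

Other values of $r$ are allowed in [7]–[9], but all are at least $n$. This limitation is inherent. Suppose that $\mathsf u\mapsto\sum_i h_i(\mathsf u_i)$ takes values in an abelian group and distinguishes all adjacent words of composition $\bar w$. Then, for fixed $a\neq b$, the $n$ elements $h_i(a)-h_i(b)$ are distinct, so the group has order at least $n$.

Theorems 2.1 and 2.2 agree within a constant factor when $\lambda$ is proportional to $n$. In general they differ by about $n/\lambda$, which equals $q$ for balanced compositions. At the extreme $\lambda=1$, the even permutations attain Theorem 2.1. For $\lambda=2$, the problem is close to that of coloring the flip graph of perfect matchings, for which [11] and [12] use a number of colors linear in $n$. Yekhanin [13] has recently improved the exponent of $n$ for codes of fixed distance $d\ge4$ over a fixed alphabet. At distance three that exponent is already known, and what is at issue is the dependence on the alphabet and the composition.

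Throughout, $Q$ is the power of two with $8q\le Q<16q$, and

$$t=\left\lceil\sqrt{\log Q\,\log\log Q}\,\right\rceil,\qquad E(q)=2^{80t}.$$

Note that $3\le t\le\log Q$ and that $E(q)=q^{o(1)}$ as $q\to\infty$. We prove the following, for every composition:

  i) $A_q(n,3,\bar w)\ge N(\bar w)/\big(E(q)\max\{\lambda,q\}\big)$ (Section V);

  ii) $A_q(n,3,\bar w)\ge N(\bar w)/\big(E(q)\lambda^2\big)$ (Section VI).

The factor $E(q)$ depends on neither $n$ nor $\bar w$. We have not optimized its constants, and these bounds improve on Theorem 2.2 only for very large $q$.

## III. CHECKS AND THEIR RECURSIVE CONSTRUCTION

### A. Checks

A *check* of length $n$ is a triple $(\mathcal D,W,f)$, where $\mathcal D\subseteq\Sigma^n$, $W$ is a finite vector space over $\mathbb F_2$, and $f:\mathcal D\to W$ takes different values on any two adjacent words of $\mathcal D$. We call $\mathcal D$ the *domain* and $|W|$ the *order* of the check. A check is *strong* if $f$ also takes different values on any two words of $\mathcal D$ that differ by a substitution. The domain of a check may always be reduced.

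*Example 3.1:* The parity of the number of inversions is a check of order two on the words with no repeated symbol.

By Proposition 1.1, the words of composition $\bar w$ on which $f$ takes a given value form a code of distance three. Taking the most frequent value gives

*Lemma 3.1:* If the domain of a check of order $R$ contains at least half of the words of composition $\bar w$, then $A_q(n,3,\bar w)\ge N(\bar w)/(2R)$.

### B. Two Constructions

Whenever we use a field $\mathbb F$ of characteristic two with $|\mathbb F|\ge q$, we identify $\Sigma$ with a fixed subset of $\mathbb F$. We write $s(\mathsf u)$ for the sum in $\mathbb F$ of the entries of $\mathsf u$.

The first construction is a form of generalized concatenation. Similar constructions appear in [14] and [15].

*Proposition 3.1 (Filling in Groups):* Let the coordinates be partitioned into groups $G_1,\ldots,G_K$, and let $(\mathcal D_i,W,f_i)$ be a check on $G_i$ for each $i$. Let $\mathbb F$ be a field of characteristic two with $|\mathbb F|\ge\max\{K,q\}$. Then there is a check of order $|\mathbb F||W|$ with domain

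$$\{\mathsf u:\mathsf u|_{G_i}\in\mathcal D_i\text{ for all }i\}.$$

If $|\mathbb F|>K$, this check can be taken to be strong.

*Proof:* Choose distinct $x_1,\ldots,x_K\in\mathbb F$, and put

$$f(\mathsf u)=\Big(\sum_i x_i\,s(\mathsf u|_{G_i}),\ \sum_i f_i(\mathsf u|_{G_i})\Big).$$

A transposition within a group changes the second component. A transposition of $a$ and $b$ between $G_i$ and $G_j$ changes the first component by $(x_i+x_j)(a+b)\ne0$. If all $x_i$ are nonzero, every substitution also changes the first component. □

Taking groups of size one, and regarding $W$ as a field, recovers the checksum.

*Corollary 3.1:* If $|W|\ge\max\{n,q\}$, there is a check $(\Sigma^n,W,f)$.

Proposition 3.1 requires every group to lie in the domain of its check. For fixed $q$ and large $n$, this almost never happens with the short checks of Section IV. The next construction allows one exceptional group, and hardly changes the ratio of length to order.

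The *interior* $\mathcal D^\circ$ of $\mathcal D$ is the set of words of $\mathcal D$ that remain in $\mathcal D$ after any substitution.

*Theorem 3.1 (Absorbing Construction):* Let $(\mathcal D,W,f)$ be a check of length $L$, with $|W|\ge q$ and $L\le q|W|$. Let $P>q$ be a power of two, and put

$$M=P(P-1)(P-q).$$

Then there is a check of length $ML$ and order $P^3|W|$ whose domain consists of all concatenations of $M$ words of length $L$, at most one of which lies outside $\mathcal D^\circ$.

*Proof:* Let $\mathbb F=\mathbb F_P$, and fix $\Omega\subset\mathbb F$ with $|\Omega|=q$. Label the $M$ groups $G$ of $L$ coordinates by the $M$ triples

$$(x_G,y_G,z_G)\in\mathbb F\times(\mathbb F\setminus\{0\})\times(\mathbb F\setminus\Omega).$$

Divide each group into at most $q$ parts of size at most $|W|$, and label these parts by distinct elements of $\Omega$. Corollary 3.1 gives a check with values in $W$ on all words of each part. Let $c(\mathsf u|_G)$ be the sum of these checks over the parts of $G$.

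Given $\mathsf u$, call $G$ *regular* if $\mathsf u|_G\in\mathcal D$, and *exceptional* otherwise. Put $\beta_G=0$ in the first case and $\beta_G=1$ in the second, and put $s_G=s(\mathsf u|_G)$. For $i\in G$, let $\zeta_i=z_G$ if $G$ is regular, and let $\zeta_i$ be the label of the part containing $i$ if $G$ is exceptional. Define $F=(F_1,F_2,F_3,F_4)\in\mathbb F^3\times W$ by

$$F_1=\sum_G\big(x_Gs_G^2+y_Gs_G\big),\qquad F_2=\sum_G\big(x_Gs_G+y_G\beta_G\big),$$

$$F_3=\sum_i\zeta_i\mathsf u_i,\qquad F_4=\sum_{G\text{ regular}}f(\mathsf u|_G)+\sum_{G\text{ exceptional}}c(\mathsf u|_G).$$

Suppose that $\mathsf u$ and $\mathsf v$ lie in the stated domain, differ by a transposition at coordinates $i\in G$ and $j\in H$, and satisfy $F(\mathsf u)=F(\mathsf v)$. Put $\nu=\mathsf u_i+\mathsf u_j\ne0$ and $\beta=\beta_G(\mathsf u)+\beta_G(\mathsf v)$.

*Case $G=H$.* No group sum changes, so $F_2$ changes by $y_G\beta$. Hence $\beta=0$. If $G$ is regular, then $F_4$ changes. If $G$ is exceptional, then $F_3$ changes when $i$ and $j$ lie in different parts, and $F_4$ changes when they lie in the same part. Each possibility is a contradiction.

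*Case $G\ne H$.* At most one of $\mathsf u|_G$ and $\mathsf u|_H$ lies outside $\mathcal D^\circ$. By symmetry, assume that $\mathsf u|_H\in\mathcal D^\circ$. Then $H$ is regular for both words. Both $s_G$ and $s_H$ change by $\nu$, and their squares change by $\nu^2$. With $\xi=x_G+x_H$ and $\eta=y_G+y_H$, the components $F_1$ and $F_2$ give

$$\xi\nu^2+\eta\nu=0,\qquad \xi\nu+y_G\beta=0.$$

Therefore $\eta=\xi\nu=y_G\beta$. If $\beta=1$, this says that $y_H=0$, which is impossible. Hence $\beta=0$ and $\xi=\eta=0$, so that $z_G\ne z_H$. As no group changes its status, the labels $\zeta$ are the same for both words. Thus $F_3$ changes by $(\zeta_i+z_H)\nu$. This is nonzero because $\zeta_i\in\{z_G\}\cup\Omega$, and we again have a contradiction. □

## IV. CHECKS FOR WORDS WITH SMALL MULTIPLICITIES

This section provides the short checks needed to start the recursion. A word is *$k$-light* if no symbol occurs in it more than $k$ times.

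### A. Inversions

Let $\operatorname{inv}(\mathsf u)$ be the number of pairs $i<j$ with $\mathsf u_i>\mathsf u_j$, where symbols are compared as integers. A transposition of the symbols $a$ and $b$ at coordinates $i<j$ is *simple* if the number of coordinates strictly between $i$ and $j$ that carry $a$ or $b$ is even.

*Lemma 4.1:* A simple transposition changes the parity of $\operatorname{inv}(\mathsf u)$.

*Proof:* By symmetry, let $\mathsf u_i=a<b=\mathsf u_j$. The pair $(i,j)$ becomes an inversion. A coordinate between $i$ and $j$ that carries the symbol $c$ adds one inversion if $c\in\{a,b\}$, two if $a<c<b$, and none otherwise. Coordinates outside the interval contribute no change. □

It therefore suffices to find an invariant with few values that changes under every transposition that is not simple.

### B. Types of Sets

Let $g\ge1$, and take coordinates from $\{0,\ldots,2^g-1\}$. For $x\ne y$, let $\delta(x,y)\in\{0,\ldots,g-1\}$ be the most significant binary place in which $x$ and $y$ differ. This function is familiar from the stepping-up lemma of Ramsey theory [16]. If $x<y$, then $x$ has a zero and $y$ has a one in place $\delta(x,y)$. It follows that, for $x<y<z$,

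$$\delta(x,y)\ne\delta(y,z),\qquad \delta(x,z)=\max\{\delta(x,y),\delta(y,z)\}.\tag{1}$$

The *gap sequence* of a set $S=\{x_1<\cdots<x_r\}$ is

$$\sigma(S)=\big(\delta(x_1,x_2),\ldots,\delta(x_{r-1},x_r)\big),$$

and the *type* of $S$ is $\tau(S)=(|S|,\sigma(S))$. By (1), consecutive entries of a gap sequence are different. For $i\notin S$, write $S+i$ for $S\cup\{i\}$, and let $\operatorname{rk}_S(i)$ be the number of elements of $S$ that are less than $i$.

*Lemma 4.2:* Let $i,j\notin S$.

  i) The number $\operatorname{rk}_S(i)$ is determined by $i$, $\tau(S)$, and $\tau(S+i)$.

  ii) For $i<j$, the number of elements of $S$ between $i$ and $j$ is determined by $i$, $j$, $\tau(S+i)$, and $\tau(S+j)$. It is zero if these two types are equal.

*Proof:* The types reveal whether $S$ is empty, and that case is trivial. Otherwise, let $\sigma=\sigma(S+i)$. The gaps on the left and right of $i$ have indices $\operatorname{rk}_S(i)$ and $\operatorname{rk}_S(i)+1$, if they exist. Let $m$ be the index of the smaller of these gaps, or of the only one. By (1), deleting $\sigma_m$ from $\sigma$ gives $\sigma(S)$. The element $i$ is the right end of this gap exactly when it has a one in place $\sigma_m$. Hence

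$$\operatorname{rk}_S(i)=m-1+(\text{the digit of }i\text{ in place }\sigma_m).\tag{2}$$

Since consecutive entries of $\sigma$ differ, deleting different entries gives different sequences. Thus $\sigma$ and $\sigma(S)$ determine $m$, and i) follows from (2).

For ii), define $\sigma'$ and $m'$ in the same way from $j$. We claim that $m\le m'$. This could fail only if $\operatorname{rk}_S(i)=\operatorname{rk}_S(j)=m'=m-1$. In that event there are consecutive elements $x,z$ of $S$ with $x<i<j<z$, and

$$\delta(j,z)\le\delta(i,z)<\delta(x,i)\le\delta(x,j).$$

So the smaller gap at $j$ is on its right, contrary to $m'=\operatorname{rk}_S(j)$. This proves the claim.

Deleting $\sigma_m$ from $\sigma$ and $\sigma'_{m'}$ from $\sigma'$ gives the same sequence. Therefore $\sigma$ and $\sigma'$ agree at all indices outside $[m,m']$, and $\sigma'_r=\sigma_{r+1}$ for $m\le r<m'$. If $m<m'$, then

$$\sigma'_m=\sigma_{m+1}\ne\sigma_m,\qquad \sigma_{m'}=\sigma'_{m'-1}\ne\sigma'_{m'}.$$

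Consequently, whenever $\sigma\ne\sigma'$, the indices $m$ and $m'$ are the first and the last at which the sequences differ. Both ranks are then determined by (2), and so is their difference.

If $\sigma=\sigma'$, then $m=m'$. Were the ranks unequal, (2) would give $\operatorname{rk}_S(i)=m-1$ and $\operatorname{rk}_S(j)=m$. The $m$th element $x$ of $S$ would then satisfy $i<x<j$ and $\delta(i,x)=\sigma_m=\sigma'_m=\delta(x,j)$, contrary to (1). □

*Example 4.1:* Let $S=\{1,4,5,14\}$ and $i=6$. Then $\sigma(S)=(2,0,3)$ and $\sigma(S+i)=(2,0,1,3)$, so $m=3$ and $\sigma_m=1$. The digit of $6$ in place one is one, and (2) gives $\operatorname{rk}_S(6)=3$.

### C. The Short Checks

Sets of size at most $k$ have at most $1+\sum_{r=1}^{k}g^{r-1}\le(g+1)^k$ types. Choose a prime $p$ with $(g+1)^k<p\le2(g+1)^k$, and identify the types with distinct elements of $\mathbb F_p$. For a $k$-light word $\mathsf u$ of length at most $2^g$, put

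$$\Gamma(\mathsf u)=\sum_{a\in\Sigma}\big(\tau(S_a),\ \tau(S_a)^2\big)\in\mathbb F_p^2,$$

where $S_a$ is the set of coordinates that carry $a$. Since $p$ is odd, an unordered pair of elements of $\mathbb F_p$ is determined by its sum and its sum of squares. This is the Sidon property of the parabola [17].

*Lemma 4.3:* Let $\mathsf u$ and $\mathsf v$ be $k$-light words with $\Gamma(\mathsf u)=\Gamma(\mathsf v)$.

  i) If they differ by a transposition, then it is simple.

  ii) If they differ by substituting $b$ for $a$ at coordinate $i$, then $a$ and $b$ occur equally often before $i$, and equally often after $i$.

*Proof:* Let $a$ and $b$ be the two symbols involved. Among the coordinates at which $\mathsf u$ and $\mathsf v$ agree, let $S$ and $S'$ be those that carry $a$ and $b$, respectively. Only the terms of $a$ and $b$ in $\Gamma$ can change.

i) Let the transposition be at $i<j$, with $\mathsf u_i=a$. Then

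$$\{\tau(S+i),\tau(S'+j)\}=\{\tau(S+j),\tau(S'+i)\}$$

as multisets. If $\tau(S+i)=\tau(S+j)$ and $\tau(S'+i)=\tau(S'+j)$, then by Lemma 4.2 neither $S$ nor $S'$ has an element between $i$ and $j$. Otherwise, $\tau(S+i)=\tau(S'+i)$ and $\tau(S+j)=\tau(S'+j)$. By the same lemma, $S$ and $S'$ then have equally many elements between $i$ and $j$. In both cases the total is even.

ii) Here $\{\tau(S+i),\tau(S')\}=\{\tau(S),\tau(S'+i)\}$. Since $\tau(S+i)\ne\tau(S)$, we have $\tau(S+i)=\tau(S'+i)$ and $\tau(S)=\tau(S')$. Thus $|S|=|S'|$, and Lemma 4.2 gives $\operatorname{rk}_S(i)=\operatorname{rk}_{S'}(i)$. □

*Corollary 4.1:* Let $T$ be the least power of two that is at least $8(g+1)^{2k}$. For every length at most $2^g$, there is a check of order $T$ on the $k$-light words.

*Proof:* By Lemmas 4.1 and 4.3, the pair $(\Gamma(\mathsf u),\operatorname{inv}(\mathsf u)\bmod 2)$ distinguishes adjacent $k$-light words. It takes at most $2p^2\le T$ values, which we identify with vectors in $\mathbb F_2^{\log T}$. □

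## V. COMPOSITIONS WITH A LARGE MULTIPLICITY

Let $1/q\le\rho\le1$. A random word in $\Sigma^n$ is *$\rho$-spread* if, for every $j$, any $j$ given coordinates carry any given symbols with probability at most $(e\rho)^j$. A uniformly random word of $\Sigma^n$ is $(1/q)$-spread. A uniformly random word of composition $\bar w$ is $(\lambda/n)$-spread, because the probability in question is at most

$$\frac{\lambda^j}{n(n-1)\cdots(n-j+1)}\le\Big(\frac{e\lambda}{n}\Big)^j .$$

### A. Cells

For the rest of the paper, let

$$\ell=\max\Big\{1,\Big\lfloor\frac{1}{2^{t+3}\rho}\Big\rfloor\Big\},\qquad \kappa=\Big\lceil\frac{15\log Q}{t}\Big\rceil,\qquad k=\kappa+1,\qquad g=\log Q-1.$$

A *cell* is an interval of at most $\ell$ coordinates. Since $\ell\le q\le2^g$, Section IV applies to each cell, with its coordinates numbered from zero. We have

$$k\log\log Q\le 15t+2\log\log Q\le17t,$$

so that $\log T\le4+34t$. Therefore

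$$T\le2^{36t},\qquad n/\ell\le2^{t+4}\rho n.\tag{3}$$

For a cell $C$, let $\mu_C$ be the largest multiplicity of a symbol in $\mathsf u|_C$.

*Lemma 5.1:* If $\mathsf u$ is $\rho$-spread and $C_1,\ldots,C_J$ are disjoint cells, then

$$\Pr\big[\mu_{C_1}+\cdots+\mu_{C_J}\ge J\kappa\big]\le Q^{-14J}.$$

*Proof:* If $\ell=1$, the event is empty, since $\kappa\ge15$. Otherwise, $e^2\ell\rho\le2^{-t}$. If the event occurs, we can choose one symbol for each cell, and $J\kappa$ coordinates in the union of the cells, so that each chosen coordinate carries the symbol of its cell. The probability is therefore at most

$$q^J\binom{J\ell}{J\kappa}(e\rho)^{J\kappa}\le\big(q\,(e^2\ell\rho)^{\kappa}\big)^J\le\big(q\,2^{-t\kappa}\big)^J\le Q^{-14J}.\qquad\square$$

### B. A Tower of Checks

Put $P_r=2^rQ$ and $M_r=P_r(P_r-1)(P_r-q)$. A *block of level zero* consists of $Q$ cells of size $\ell$. A *block of level $r+1$* consists of $M_r$ blocks of level $r$, called its *constituents*. Let $L_r$ be the length of a block of level $r$.

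A *selection* in a block of level zero is a set consisting of one of its cells. A selection in a block of level $r+1$ is the union of selections in two different constituents. Thus a selection at level $r$ has $2^r$ cells. For a word $\mathsf u$ on a block of level $r$, define

$$Y_r(\mathsf u)=\max_{\mathcal S}\sum_{C\in\mathcal S}(\mu_C-\kappa),\qquad \mathcal D_r=\{\mathsf u:Y_r(\mathsf u)\le1\},$$

where $\mathcal S$ runs over all selections in the block.

*Proposition 5.1:* For every $r\ge0$, there is a check $(\mathcal D_r,W_r,f_r)$ with $|W_r|\ge Q$ and

$$\frac{\ell}{2T}\le\frac{L_r}{|W_r|}\le\frac{\ell}{T}.$$

*Proof:* A word lies in $\mathcal D_0$ exactly when it is $k$-light on every cell. Corollary 4.1 and Proposition 3.1, with $\mathbb F=\mathbb F_Q$, give a check on $\mathcal D_0$ of order $QT$. Thus $L_0/|W_0|=\ell/T$.

Suppose that the check at level $r$ has been constructed. A substitution changes $Y_r$ by at most one, so every word with $Y_r\le0$ lies in $\mathcal D_r^\circ$. Also, $Y_{r+1}$ is the sum of the two largest values of $Y_r$ on the constituents. Hence a word of $\mathcal D_{r+1}$ has at most one constituent with $Y_r\ge1$, and so at most one outside $\mathcal D_r^\circ$.

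Since $L_r/|W_r|\le\ell\le q$, Theorem 3.1 applies with $P=P_r$. It gives a check on $\mathcal D_{r+1}$ of order $P_r^3|W_r|$. This step multiplies the ratio of length to order by $M_r/P_r^3$, which lies between $1-(q+1)/P_r$ and $1$. The lower bound on the ratio follows from

$$\sum_{r\ge0}\frac{q+1}{P_r}=\frac{2(q+1)}{Q}\le\frac38.\qquad\square$$

*Lemma 5.2:* If $\mathsf u$ is $\rho$-spread, its restriction to a given block of level $r$ lies outside $\mathcal D_r$ with probability at most $Q^{-5\cdot2^r}$.

*Proof:* Let $Z_r$ be the number of selections in the block. Then $Z_0=Q$ and $Z_{r+1}\le M_r^2Z_r^2$. As $M_r\le8^rQ^3$, we obtain

$$2^{-r}\log Z_r\le\log Q+\sum_{j\ge0}2^{-j}(3\log Q+3j)=7\log Q+6\le9\log Q.$$

If $Y_r\ge2$, then some selection satisfies $\sum_C\mu_C\ge2^r\kappa$. By Lemma 5.1, this has probability at most $Q^{9\cdot2^r}Q^{-14\cdot2^r}$. □

### C. Checks of Every Length

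*Theorem 5.1:* Let $\mathsf u$ be a $\rho$-spread random word of length $n$. There is a strong check of order at most

$$\tfrac12E(q)\max\{\rho n,q\}$$

whose domain contains $\mathsf u$ with probability at least $1/2$.

*Proof:* Suppose first that $n\le Q^2\ell$. Partition the coordinates into $K=\lceil n/\ell\rceil\le Q^2$ cells, and fill them in with the checks of Corollary 4.1. For this we use Proposition 3.1 and a field of order greater than $\max\{K,q\}$ and at most twice that number. The resulting check is strong and has order at most $4T\max\{n/\ell,q\}$. By Lemma 5.1 with $J=1$, the probability that $\mathsf u$ fails to be $k$-light on some cell is at most $Q^{-12}$.

Now suppose that $n>Q^2\ell=QL_0$. Let $r$ be largest with $QL_r\le n$, and put $K=\lfloor n/L_r\rfloor$. Then

$$Q\le K<QM_r\le8^rQ^4\le Q^{4\cdot2^r}.$$

Form $K$ blocks of level $r$, each with the check of Proposition 5.1. Fewer than $L_r\le q|W_r|$ coordinates remain. Divide these into at most $q$ groups of size at most $|W_r|$, and give each group the check of Corollary 3.1.

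There are at most $2K$ groups in all. Apply Proposition 3.1 with a field of order greater than $2K$ and at most $4K$. This gives a strong check of order at most

$$4K|W_r|\le\frac{4n|W_r|}{L_r}\le\frac{8Tn}{\ell}.$$

By Lemma 5.2, $\mathsf u$ lies outside its domain with probability at most $KQ^{-5\cdot2^r}\le1/Q$.

In both cases, (3) bounds the order by $2^{37t+7}\max\{\rho n,q\}$, which is at most the stated value. □

Taking $\rho=\lambda/n$ and applying Lemma 3.1 gives

*Corollary 5.1:* For every composition,

$$A_q(n,3,\bar w)\ge\frac{N(\bar w)}{E(q)\max\{\lambda,q\}}.$$

Theorem 5.1 also applies to check digit systems. Let $B_q(n)$ be the maximum size of a subset of $\Sigma^n$ in which no two words differ by a substitution or by a transposition.

*Corollary 5.2:* For all $q\ge2$ and $n\ge1$,

$$\frac{q^n}{E(q)\max\{q,n/q\}}\le B_q(n)\le\frac{2q^n}{\max\{q,n/q\}}.$$

*Proof:* For the lower bound, apply Theorem 5.1 to a uniformly random word, and take the most frequent value of the check.

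For the upper bound, $B_q(n)\le q^{n-1}$, because the code has distance at least two. Moreover, every word has a symbol of multiplicity at least $n/q$. Apply Theorem 2.1 to each composition in which at least two symbols occur, and count the $q$ constant words separately. This gives $B_q(n)\le q^{n+1}/n+q\le2q^{n+1}/n$. □

Thus a redundancy of $1+o(1)$ symbols suffices for all lengths up to $q^2$. A weighted sum over $\mathbb F_q$, such as the ten-digit ISBN check, reaches only length $q-1$.

## VI. COMPOSITIONS WITH SMALL MULTIPLICITIES

The term $q$ in Corollary 5.1 arises because Proposition 3.1 needs a different field element for each symbol. We avoid this cost by using the inversions of the whole word. To recognize simple transpositions, we keep parities on a binary tree, an idea used in the binary indexed tree [18] and in the Bravyi–Kitaev encoding of fermions [19]. The next lemma allows these parities to be compressed.

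For a binary string $\alpha=\alpha_1\cdots\alpha_d$, possibly empty, define a pair of polynomials over $\mathbb F_2$ by

$$\theta(\alpha)=\Big(X^d,\ \sum_{j=1}^d\alpha_jX^{d-j}\Big).$$

*Lemma 6.1:* Let $\gamma$ and $\gamma'$ be binary strings of equal length. The vectors $\theta(\alpha)$, where $\alpha$ runs over the strings that are prefixes of $\gamma$ or of $\gamma'$, are linearly independent.

*Proof:* Suppose that a nonempty set of these vectors has sum zero. By the first components, each length that occurs in the set occurs twice. So the set consists of pairs, each formed by distinct prefixes of $\gamma$ and $\gamma'$ of the same length. Let $d_0$ be the first place in which $\gamma$ and $\gamma'$ differ. A pair of length $d$ contributes a polynomial of degree exactly $d-d_0$ to the second component. These degrees are distinct, so the sum is nonzero. □

*Theorem 6.1:* For every composition,

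$$A_q(n,3,\bar w)\ge\frac{N(\bar w)}{E(q)\lambda^2}.$$

*Proof:* If $\lambda\ge q$, this follows from Corollary 5.1. So let $\lambda<q$, which implies that $n<Q^2$. Take $\rho=\lambda/n$, and partition the coordinates into $K=\lceil n/\ell\rceil$ cells. Let $\mathcal D$ be the set of words that are $k$-light on every cell. By Lemma 5.1, $\mathcal D$ contains at least half of the words of composition $\bar w$.

Let $h=\lceil\log K\rceil$ and $m=\log T$. Add empty cells at the end to make $2^h$ cells, and index them from left to right by the binary strings of length $h$, in lexicographic order. For a string $\alpha$ of length at most $h$, let $I_\alpha$ be the union of the cells whose indices begin with $\alpha$. Let $n_a(I)$ be the number of occurrences of $a$ in $\mathsf u|_I$. For $\mathsf u\in\mathcal D$, define bits $\phi_\alpha(\mathsf u)$ as follows.

  i) For each string $\alpha$ of length less than $h$, put
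  $$\phi_\alpha=\sum_{a\in\Sigma}n_a(I_{\alpha0})\,n_a(I_{\alpha1})\bmod2.$$

  ii) For each string $\gamma$ of length $h$, the bits $\phi_\gamma,\phi_{\gamma0},\ldots,\phi_{\gamma0^{m-1}}$ are the $m$ bits of a fixed injective encoding of $\Gamma(\mathsf u|_{I_\gamma})$.

We claim that

$$f(\mathsf u)=\Big(\operatorname{inv}(\mathsf u)\bmod2,\ \sum_\alpha\phi_\alpha(\mathsf u)\,\theta(\alpha)\Big)$$

is a check on $\mathcal D$. Let $\mathsf u,\mathsf v\in\mathcal D$ differ by a transposition of $a$ and $b$ at coordinates $i<j$, which lie in the cells indexed by $\gamma$ and $\gamma'$. Suppose that the second components of $f(\mathsf u)$ and $f(\mathsf v)$ agree. By Lemma 4.1, it suffices to show that the transposition is simple.

The bit $\phi_\alpha$ can change only if $\alpha$ is a prefix of $\gamma0^{m-1}$ or of $\gamma'0^{m-1}$. By Lemma 6.1, no bit changes. In particular, $\Gamma$ is unchanged on every cell. If $\gamma=\gamma'$, the transposition is simple by Lemma 4.3 i).

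Let $\gamma\ne\gamma'$, and let $d$ be the length of their longest common prefix. The coordinates strictly between $i$ and $j$ are partitioned by the following sets:

- the part of $I_\gamma$ after $i$, and the part of $I_{\gamma'}$ before $j$;
- the sets $I_{\alpha1}$, where $\alpha0$ is a prefix of $\gamma$ and $\alpha$ has length greater than $d$;
- the sets $I_{\alpha0}$, where $\alpha1$ is a prefix of $\gamma'$ and $\alpha$ has length greater than $d$.

By Lemma 4.3 ii), $n_a+n_b$ is even on each of the first two sets. Let $I$ be any of the other sets, and let $\alpha$ be the corresponding string. The words $\mathsf u$ and $\mathsf v$ agree on $I$, and they differ on $I_\alpha\setminus I$ by one substitution involving $a$ and $b$. Hence $\phi_\alpha$ changes by $n_a(I)+n_b(I)$ modulo two, and this number must be even. The transposition is therefore simple, and the claim is proved.

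Both polynomials in $\theta(\alpha)$ have degree less than $h+m$. By (3), $K\le2^{t+5}\lambda$. So the check has order

$$2\cdot4^{h+m}\le8K^2T^2\le2^{74t+13}\lambda^2\le\tfrac12E(q)\lambda^2.$$

The result now follows from Lemma 3.1. □

## VII. SUMMARY

Theorems 2.1 and 6.1 and Corollaries 5.1 and 5.2 combine to give the following. Recall that

$$E(q)=\exp\big(O(\sqrt{\log q\,\log\log q}\,)\big)=q^{o(1)}.$$

*Main Theorem:* Let $q\ge2$, and let $\bar w$ be any composition of length $n$ with largest multiplicity $\lambda$.

  i) If $\lambda\ge q$, and in particular if $n\ge q^2$, then

$$\frac{N(\bar w)}{E(q)\,\lambda}\le A_q(n,3,\bar w)\le\frac{N(\bar w)}{\lambda+1}.$$

  ii) If $\lambda<q$, then

$$\frac{N(\bar w)}{E(q)\min\{\lambda^2,q\}}\le A_q(n,3,\bar w)\le\frac{N(\bar w)}{\lambda+1}.$$

  iii) For every $n\ge1$,

$$\frac{1}{E(q)}\le\frac{B_q(n)\max\{q,n/q\}}{q^n}\le2.$$

In particular, for every composition, the least redundancy $\log N(\bar w)-\log A_q(n,3,\bar w)$ lies between $\log\lambda$ and $2\log\lambda+\log E(q)$. For balanced compositions with $n\ge q^2$, Theorem 2.2 is improved by a factor $q^{1-o(1)}$, and no improvement by more than a factor of order $q$ is possible. Table I gives the consequences for frequency permutation arrays, in which every symbol occurs $\lambda$ times.

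TABLE I. BOUNDS ON THE EXPONENT $x$ IN $A_q(n,3,\bar w)=N(\bar w)/n^{x+o(1)}$, FOR FREQUENCY $\lambda=n^{\alpha+o(1)}$

| Range of $\alpha$ | Theorem 2.1 | Theorem 2.2 | This paper |
|---|---|---|---|
| $\alpha=0$ | $x\ge0$ | $x\le1$ | $x=0$ |
| $0<\alpha\le1/3$ | $x\ge\alpha$ | $x\le1$ | $x\le2\alpha$ |
| $1/3<\alpha<1/2$ | $x\ge\alpha$ | $x\le1$ | $x\le1-\alpha$ |
| $1/2\le\alpha\le1$ | $x\ge\alpha$ | $x\le1$ | $x=\alpha$ |

## VIII. CONCLUSION

The size of an optimal constant-composition code of distance three has been determined within a factor $q^{o(1)}$ for every composition of every length $n\ge q^2$. In this range it is governed by the largest multiplicity of a symbol, as the Johnson-type bound predicts. The codes come from nonadditive checks, built from the parity of inversions and extended to all lengths by the absorbing construction.

Two questions remain open at distance three. We do not know whether $E(q)$ can be replaced by an absolute constant. When $\lambda<q$, our bounds still differ by a factor of up to $\min\{\lambda,q/\lambda\}\,E(q)$, and we do not know which is closer to the truth. It would also be interesting to find nonadditive checks that improve on checksums for permutation codes of distance four.

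## REFERENCES

[1] Y. M. Chee, G. Ge, and A. C. H. Ling, "Group divisible codes and their application in the construction of optimal constant-composition codes of weight three," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[2] W. Chu, C. J. Colbourn, and P. Dukes, "On constant composition codes," *Discrete Appl. Math.*, vol. 154, 2006.

[3] S. Huczynska and G. L. Mullen, "Frequency permutation arrays," *J. Combin. Des.*, vol. 14, 2006.

[4] Y. M. Chee, S. H. Dau, A. C. H. Ling, and S. Ling, "Linear size optimal $q$-ary constant-weight codes and constant-composition codes," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[5] Y. M. Chee, F. Gao, H. M. Kiah, A. C. H. Ling, H. Zhang, and X. Zhang, "Decompositions of edge-colored digraphs: A new technique in the construction of constant-weight codes and related families," arXiv:1401.3925.

[6] M. Liu and C. Shangguan, "Approximate generalized Steiner systems and near-optimal constant weight codes," *J. Combin. Theory Ser. A*, 2025.

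[7] R. L. Graham and N. J. A. Sloane, "Lower bounds for constant weight codes," *IEEE Trans. Inf. Theory*, vol. 26, 1980.

[8] Y. Luo, F.-W. Fu, A. J. H. Vinck, and W. Chen, "On constant-composition codes over $Z_q$," *IEEE Trans. Inf. Theory*, vol. 49, 2003.

[9] Y. Ding, "A construction for constant-composition codes," arXiv:0802.1815.

[10] M. Svanström, P. R. J. Östergård, and G. T. Bogdanova, "Bounds and constructions for ternary constant-composition codes," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

[11] R. Fabila-Monroy, D. Flores-Peñaloza, C. Huemer, F. Hurtado, J. Urrutia, and D. R. Wood, "On the chromatic number of some flip graphs," *Discrete Math. Theor. Comput. Sci.*, vol. 11, 2009.

[12] S. M. Cioabă, G. Royle, and Z. K. Tan, "On the flip graphs on perfect matchings of complete graphs and signed reversal graphs," *Australas. J. Combin.*, vol. 81, 2021.

[13] S. Yekhanin, "Nonlinear fixed-distance codes via real lifts of moment configurations," arXiv:2610.19960.

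[14] G. A. Kabatyanskii and V. I. Panchenko, "Unit sphere packings and coverings of the Hamming space," *Probl. Inf. Transm.*, vol. 24, 1988.

[15] A. E. Brouwer, J. B. Shearer, N. J. A. Sloane, and W. D. Smith, "A new table of constant weight codes," *IEEE Trans. Inf. Theory*, vol. 36, 1990.

[16] P. Erdős, A. Hajnal, and R. Rado, "Partition relations for cardinal numbers," *Acta Math. Acad. Sci. Hungar.*, vol. 16, 1965.

[17] P. Erdős and P. Turán, "On a problem of Sidon in additive number theory, and on some related problems," *J. London Math. Soc.*, vol. 16, 1941.

[18] P. M. Fenwick, "A new data structure for cumulative frequency tables," *Softw. Pract. Exper.*, vol. 24, 1994.

[19] S. B. Bravyi and A. Yu. Kitaev, "Fermionic quantum computation," *Ann. Physics*, vol. 298, 2002.
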